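# Optical Trapping of Many Ions: A Three-Halves Power Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light can replace the radio-frequency (RF) field of an ion trap, but so far only for a few ions. Existing schemes for larger crystals need a laser power at least proportional to the ion number. We prove that, at fixed trap depth, recoil heating per ion and electrode field, the largest number of ions that a power $P$ can hold is $P^{3/2+o(1)}$. A stack of flat crystals in one retro-reflected beam attains this exponent. Its many-body escape barrier, its tolerance to stray fields and its bound on thermal escape per ion do not degrade as it grows. No monochromatic free-space field and no electrode geometry gives a larger exponent. The result is theoretical and asymptotic in $P$.

## I. Introduction

In 1842, in a paper on the luminiferous ether, Samuel Earnshaw proved that inverse-square forces cannot hold a particle in stable equilibrium [1]. Ion traps usually evade his theorem with RF or magnetic fields. In 2010 Schneider, Enderlein, Huber and Schaetz showed that light can also do so. A focused beam, assisted by a static (DC) field, held one Mg⁺ ion for about 2 ms with the RF switched off [2].

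Larger detuning [3] later extended the lifetime to seconds [4]. The ion number has grown slowly: six ions have been held in a single beam [5], and three in an optical lattice [6]. Proposals for larger systems use arrays of microtraps [7], multidimensional lattices [8] or individual tweezers [9]. Closest to the present work are the proposals of Perego, Duca and Sias [10] and of Sun *et al.* [11]. There, one planar crystal is confined in its plane by DC fields and normal to it by a standing wave.

The obstacle to large numbers is that the weak dipole force must balance a Coulomb repulsion that grows with the crystal. In the geometries above, the ion number increases at most linearly with the power (Sec. III). To our knowledge, neither a better scaling nor a general upper limit has been established. We obtain both, with matching exponents. The construction repeats the cell of Refs. [10,11] along the Rayleigh range of one beam. The upper limit combines Gauss's law with a Fourier restriction theorem of Du *et al.* [12].

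## II. Theoretical Setup

We treat $N$ ions of mass $m$ classically and write $q^2=e^2/4\pi\varepsilon_0$. They move in a bounded open region $D$ that is free of electrodes. There the electrodes create a potential energy $\Phi$ with $\nabla^2\Phi=0$. The light is an arbitrary free-space field of wave number $k=2\pi/\lambda$,

$$
\mathbf E(x)=\int_{S^2}\mathbf A(s)e^{iks\cdot x}\,ds,\qquad s\cdot\mathbf A(s)=0,\qquad
P=\frac{\varepsilon_0c}{2}\Big(\frac{2\pi}{k}\Big)^2\!\int_{S^2}|\mathbf A|^2ds. \tag{1}
$$

The power $P$ counts the light arriving from all directions. An ion of scalar polarizability $\alpha$ has the light shift $u=-\alpha|\mathbf E|^2/4$, with $\alpha>0$ for red and $\alpha<0$ for blue detuning. The total potential energy is

$$
H=\sum_j\big[\Phi(x_j)+u(x_j)\big]+\sum_{i<j}\frac{q^2}{|x_i-x_j|}. \tag{2}
$$

This is the usual far-detuned model. It omits radiation pressure, image charges and diffraction at the electrodes. The recoil heating of an ion at $x$ is proportional to [13,14]

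$$
\eta(x)=\frac{|\alpha|}{4}\big(|\mathbf E|^2+k^{-2}|\nabla\mathbf E|^2\big)\ge|u(x)| .
$$

A running wave with light shift $U$, as in Ref. [2], has $\eta=2U$.

Fix $k$, $\alpha$, a depth $U>0$, a heating limit $\eta_1\ge2U$ and a force $F_0>0$. A local minimum $X=(x_1,\dots,x_N)$ of $H$ is called *trapped* if the following hold:

- **Depth.** There is a compact set $K\subset D$ that no ion leaves along any path of configurations starting at $X$ on which $H<H(X)+U$. All ions may move.
- **Heating.** $\eta(x_j)\le\eta_1$ for every ion.
- **Electrode field.** $|\nabla\Phi|\le F_0$ in $D$.

For blue detuning we also require the ions to be at least a distance $R_*$ from $\partial D$. This length is independent of $P$ and is fixed in the Methods. Let $N_{\max}(P)$ be the largest trapped ion number over all $D$, all $\Phi$ and all fields (1) of power at most $P$. We use the scales

$$
P_0=\frac{\varepsilon_0cU}{|\alpha|k^2},\qquad f=\min\Big\{\frac{kU}{70},\frac{F_0}{1000}\Big\}.
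$$

Our trap uses a retro-reflected Gaussian beam of waist $w$ and Rayleigh length $z_R=kw^2/2$. Let $\langle\cdot\rangle$ be the average over transverse wave vectors $|\boldsymbol\kappa|\le k/2$ with probability density $\propto e^{-\kappa^2w^2/4}$, and let $k_z=\sqrt{k^2-\kappa^2}$. With $x=(\boldsymbol\rho,z)$, the field

$$
\mathbf E=E_0\Big\langle\cos(\boldsymbol\kappa\!\cdot\!\boldsymbol\rho)\cos(k_zz)\,\mathbf e_x+\frac{\kappa_x}{k_z}\sin(\boldsymbol\kappa\!\cdot\!\boldsymbol\rho)\sin(k_zz)\,\mathbf e_z\Big\rangle \tag{3}
$$

is exactly of the form (1). We choose the peak light shift $W=|\alpha|E_0^2/4=1.98\,U$.

Set $a=w/3$, $L=4w$, $\beta=2\pi/L$ and $h=\lambda/4$. In $D=\{\rho<3w,\ |z|<z_R/2\}$ we take

$$
\Phi=\Phi_r-\mathbf F_s\cdot x,\qquad \Phi_r=\frac{24f}{a\beta^2}\,I_0(\beta\rho)\cos\beta z . \tag{4}
$$

Here $I_0$ is a modified Bessel function and $\mathbf F_s$ is a uniform stray force. The harmonic function $\Phi_r$ describes ring electrodes of alternating voltage around the beam.

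For each integer $l$ with $|lL|\le0.4z_R-3h$, let $z_l$ be the point nearest to $lL$ at which $kz-\arctan(z/z_R)$ is a multiple of $\pi$. For blue detuning, take an odd multiple of $\pi/2$ instead. Each *cell*

$$
Z_l=\{\rho\le2a,\ |z-z_l|\le h\}
$$

receives $n=\lfloor fa^2/q^2\rfloor$ ions. We call this arrangement the *stack*.

## III. Theoretical Results

**Theorem 1.** *For either sign of $\alpha$ and every $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$ and the fixed parameters, such that for all sufficiently large $P$*

$$
\frac{f}{500\,k^2q^2}\Big(\frac{P}{P_0}\Big)^{3/2}\le N_{\max}(P)\le C_\epsilon\Big(\frac{P}{P_0}\Big)^{3/2+\epsilon}. \tag{5}
$$

The least power needed for $N$ ions is therefore $N^{2/3+o(1)}$. The lower bound follows from a more detailed statement.

**Theorem 2.** *Let $w$ be sufficiently large and $|\mathbf F_s|\le f/5$.*

*(a) Every configuration that minimizes $H$ with $n$ ions in each cell is trapped, and $\eta<2U$ everywhere. As $w\to\infty$,*

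$$
N=(1+o(1))\frac{fkw^3}{90\,q^2},\qquad P=(1+o(1))\,0.99\,\pi(kw)^2P_0 . \tag{6}
$$

*(b) Let the ions start in the Gibbs state at temperature $T$, restricted to their cells, and move in the potential $H$. The probability that any ion leaves its cell within a time $t$ is at most $N\Gamma t$, where*

$$
\Gamma=\frac{72}{\lambda}\sqrt{\frac{k_BT}{m}}\;e^{-U/k_BT}. \tag{7}
$$

Since $90\,(0.99\pi)^{3/2}<500$, Eq. (6) gives the left side of (5). The proofs are in the Methods.

The exponent has a simple origin. At fixed intensity, both the cross section $w^2$ and the length $z_R$ of the beam grow as $P$. Each layer holds $\propto w^2$ ions. The axial force of the standing wave does not weaken with $w$, and it supports the layer against its own field. The rings confine the layer radially and draw off its electric flux before the next layer is reached. The same light then passes through $\propto z_R/w$ layers.

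For comparison, Lemma 2 below limits a chain along a Gaussian beam to $O(z_R)$ ions. Lemma 3 limits any crystal of diameter $O(w)$ to $O(w^2)$ ions. This includes a single planar crystal and a three-dimensional lattice of crossed beams. Separate tweezers spend a fixed power on each ion. At fixed peak light shift, all these numbers are at most linear in $P$.

To illustrate the constants, take the parameters of Ref. [2]: ²⁴Mg⁺, $\lambda=280$ nm and $U=k_B\times38$ mK. The stack then needs an electrode field of about 1 kV/m. It tolerates a stray force of $3\times10^{-20}$ N, above the residual force of order $10^{-20}$ N in that experiment. At $T=1$ mK, Eq. (7) gives $\Gamma<5\times10^{-9}\,\mathrm s^{-1}$ per ion. Maintaining this temperature requires cooling, against a recoil heating per ion no larger than in a running-wave trap of equal depth.

## IV. Outlook

The theorem settles the exponent but not the best prefactor, and our constants are conservative. The power and waist quoted in Ref. [2] correspond to $P_0\approx2.5\ \mu$W, and the prefactor in (5) is about $3\times10^{-9}$. The proven lower bound thus overtakes an idealized array of 1 µm tweezers only near $10^5$ W. We claim no advantage at presently available powers.

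The stack uses a single Gaussian standing wave, so a resonator could supply $P$ as circulating power. Loading and cooling the layers remain to be studied, and it is open whether the $\epsilon$ in (5) can be removed. Waveguides or refocusing optics placed between the ions lie outside the model (1).

In summary, optical trapping extends to arbitrarily many ions with undiminished depth and with a power per ion that tends to zero as $N^{-1/3}$. No faster power-law decrease is possible in free space.

## Methods: Fields of the Stack

In this section and the next, $o(1)$ refers to $w\to\infty$, uniformly over the cells and the ion positions.

By Jensen's inequality, (3) satisfies $|E_x|^2+k^{-2}|\partial_zE_x|^2\le E_0^2$. Because $\langle\kappa^2\rangle\le4/w^2$, the component $E_z$ is $O(E_0/kw)$, and all other first derivatives of $\mathbf E$ are $O(E_0/w)$. Hence $\eta\le W+o(1)<2U$, and the transverse gradient of $u$ is $O(W/w)$.

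Inserting (3) into (1) gives $P=(1+o(1))\pi\varepsilon_0cE_0^2w^2/8$. There are $(1+o(1))kw/10$ cells. These two facts give (6).

In $D$ we have $I_0(\beta\rho)\le I_0(3\pi/2)<21.1$, and $\beta a=\pi/6$. Thus

$$
|\nabla\Phi|\le(144/\pi)\,21.1f+f/5<1000f\le F_0 .
$$

The distance from the cells to $\partial D$ tends to infinity, so it eventually exceeds $R_*$.

Replacing $k_z$ by $k-\kappa^2/2k$ changes $\mathbf E/E_0$ by $o(1)$ in $D$. With $\zeta=z/z_R$, the Gaussian integral then gives

$$
\frac{|\mathbf E|^2}{E_0^2}=\frac{e^{-2\rho^2/[w^2(1+\zeta^2)]}}{1+\zeta^2}\cos^2\!\big(kz-\arctan\zeta+\theta\big)+o(1),
\qquad\theta=\frac{\rho^2\zeta}{w^2(1+\zeta^2)} .
$$

For $\rho\le a$ and $|\zeta|\le0.4$, the factor before the cosine exceeds $0.711$, and $|\theta|<0.039$. Let $y$ lie on a flat face of a cell with $\rho\le a$. Let $y'$ have the same transverse position and $|z-z_l|\le h/10$. For either detuning and large $w$,

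$$
u(y)-u(y')\ge0.711\,W\big[\cos^2(\pi/20+0.039)-\sin^2 0.039\big]-o(1)>1.35\,U. \tag{8}
$$

## Methods: Escape Barrier and Escape Rate

The next lemma holds for arbitrary positions of the other ions, so the crystal structure is never needed. Its main step is the classical balayage of a point charge onto a plane [15].

**Lemma 1.** *Single out an ion in a cell $Z=Z_l$, and fix all other ions anywhere in their cells. Let $V$ be the potential energy of that ion, and let $\Pi$ be a plane $z=z'$ with $|z'-z_l|\le h/10$. For large $w$ and every $y\in\partial Z$ there is a probability measure $\nu_y$ on $Z\cap\Pi$ such that*

$$
\int V\,d\nu_y\le V(y)-U. \tag{9}
$$

*Proof.* Write $V=u+\Phi_r+V_c+\Psi$. Here $V_c$ is the Coulomb potential of the other ions in $Z$, and $\Psi$ comprises the other cells and the stray force. Within $Z$,

$$
|\nabla\Psi|\le\frac f5+2nq^2\sum_{p\ge1}\frac1{p^2(L-6h)^2}\le0.23f,\qquad\nabla_\perp^2\Psi\le0 .
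$$

The second inequality follows from $\nabla_\perp^2r^{-1}=(\rho^2-2z^2)/r^5$, since ions in other cells are offset by at most $4a$ transversally and at least $11a$ axially. Also within $Z$,

$$
\Phi_r=\frac{24f}{a\beta^2}I_0(\beta\rho)+o(1).
$$

A unit charge spread uniformly over a disc of radius $a$ has potential at most $2/a$. The mean of $V_c$ over any such disc is therefore at most $2nq^2/a\le2fa$.

*Case 1: $y$ has $\rho\ge a$.* Let $\nu_y$ be uniform on the disc $\rho\le a$ in $\Pi$. The mean of $I_0(\beta\rho)$ over this disc is $2I_1(\beta a)/\beta a$. Since $I_0(\xi)-2I_1(\xi)/\xi=I_2(\xi)\ge\xi^2/8$, passing from $y$ to $\nu_y$ lowers $\Phi_r$ by at least $3fa-o(1)$. It raises $V_c$ by at most $2fa$, $\Psi$ by at most $0.23f(3a+2h)$, and $u$ by at most $2U$. The net decrease is at least $0.31fa-O(1)$, which exceeds $U$ for large $w$.

*Case 2: $y$ lies on a flat face with $\rho<a$.* Let $y'$ be its projection onto $\Pi$, and let $h'=|y-y'|\le1.1h$. Consider the probability measure $\pi_y$ on $\Pi$ with density $h'/[2\pi(r^2+h'^2)^{3/2}]$, where $r$ is the distance from $y'$. By the method of images,

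$$
\int\frac{d\pi_y(x)}{|x-x_0|}\le\frac1{|y-x_0|}\qquad\text{for every }x_0 .
$$

The mass of $\pi_y$ at $r>a$ is at most $h'/a$. Define $\nu_y$ by redistributing this mass uniformly over the disc $r\le a$. Then $\nu_y$ is supported in $Z$, and

$$
\int V_c\,d\nu_y\le V_c(y)+2h'f,\qquad\int r^2d\nu_y\le h'a+\frac{h'}{a}\frac{a^2}{2}=\frac32h'a .
$$

If $\nabla_\perp^2\psi\le S$ on a disc of radius $r$, the mean of $\psi$ over its boundary exceeds the central value by at most $Sr^2/4$. For $\psi=\Phi_r+\Psi$ we may take $S=24I_0(\pi/3)f/a<31.1f/a$. As $\nu_y$ is rotationally symmetric about $y'$,

$$
\int\psi\,d\nu_y\le\psi(y')+11.67\,h'f\le\psi(y)+11.9\,h'f+o(1).
$$

The electrostatic energy therefore rises by at most $15.3\,hf+o(1)<0.345\,U$, where we used $hf\le\pi U/140$.

Finally, the second moment of $\nu_y$ and the transverse gradient of $u$ give $\int u\,d\nu_y=u(y')+O(W\sqrt{ha}/w)$. By (8), the optical energy falls by at least $1.35\,U-o(1)$. This proves (9). ∎

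*Proof of Theorem 2.* Let $X$ minimize $H$ over the product of the cells. Consider any configuration in this product that has an ion on the boundary of its cell. By (9), that ion can be moved within its cell so that $H$ decreases by at least $U$. The configuration therefore has $H\ge H(X)+U$.

It follows that $X$ is an interior minimum and that the depth condition holds with $K=\bigcup_lZ_l$. The other conditions were verified above, which proves (a).

For (b), put $\tau=k_BT$. Equation (9) and Jensen's inequality give

$$
e^{-V(y)/\tau}\le e^{-U/\tau}\int e^{-V/\tau}d\nu_y .
$$

We integrate this over $y\in\partial Z$. In Case 2 the measures $\nu_y$ belonging to one face are translates of each other, so each of the two faces contributes at most the area measure on $Z\cap\Pi$. The remaining boundary has area at most $7\pi a^2$ and contributes at most seven times that measure. Averaging over the planes $\Pi$, which fill a thickness $h/5$, yields

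$$
\int_{\partial Z}e^{-V/\tau}dA\le\frac{45}{h}\,e^{-U/\tau}\int_Ze^{-V/\tau}d^3x .
$$

This holds for all positions of the other ions. The equilibrium outward flux per ion is thus at most $\sqrt{\tau/2\pi m}\,(45/h)\,e^{-U/\tau}\le\Gamma$. By Liouville's theorem and energy conservation, the probability of an exit within time $t$ is at most $t$ times the total outward flux [16]. ∎

## Methods: Area Law

From here on, $X$ is any trapped configuration. Let $\eta_j=\eta(x_j)$ and

$$
V_j(x)=\Phi(x)+\sum_{i\ne j}\frac{q^2}{|x-x_i|}.
$$

The Helmholtz equation gives $\nabla^2|\mathbf E|^2=2|\nabla\mathbf E|^2-2k^2|\mathbf E|^2$. Hence $|\nabla^2u|\le2k^2\eta$. The Cauchy–Schwarz inequality gives $|\nabla u|\le k\eta$.

**Lemma 2.** *Any two ions satisfy $|x_i-x_j|^3\ge q^2/(k^2\sqrt{\eta_i\eta_j})$. In particular, their distance is at least $d=(q^2/k^2\eta_1)^{1/3}$.*

*Proof.* The Hessian of $H$ at $X$ is positive semidefinite. Since $V_j$ is harmonic near $x_j$, the diagonal block of ion $j$ has trace $\nabla^2u(x_j)\le2k^2\eta_j$. Its eigenvalues obey the same bound. For displacements of ions $i$ and $j$ along the line joining them, the off-diagonal element is $-2q^2/|x_i-x_j|^3$. The corresponding $2\times2$ determinant is nonnegative, which gives the claim. ∎

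The next proof is a discrete form of the maximum principle for Riesz transforms; see Ref. [17] for the continuous setting. Let

$$
\mathbf F(x)=q^2\sum_i\frac{x-x_i}{|x-x_i|^3},\qquad F_1=2(F_0+k\eta_1)+\frac{132q^2}{d^2}.
$$

**Lemma 3.** *At distance at least $d/8$ from all ions, $|\mathbf F|\le F_1$. Every ball of radius $r$ contains at most $(r+d/8)^2(F_1/q^2+128/d^2)$ ions.*

*Proof.* Outside the balls $B(x_i,d/8)$, the function $|\mathbf F|$ is subharmonic and vanishes at infinity. Its maximum $M$ there is attained at a point $x$ with $|x-x_j|=d/8$ for some $j$.

Let $\mathbf F_j$ be $\mathbf F$ without the term $j$. It is harmonic in $B(x_j,d)$ and is bounded by $M+4q^2/d^2$ on the sphere of radius $d/2$. Force balance gives $|\mathbf F_j(x_j)|\le F_0+k\eta_1$.

At one quarter of the radius of a ball, the Poisson kernel differs from its central value 1 by

$$
\Big[\sum_{p\ge1}(2p+1)16^{-p}\Big]^{1/2}<\tfrac12
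$$

in root mean square. Hence $|\mathbf F_j(x)-\mathbf F_j(x_j)|\le\frac12(M+4q^2/d^2)$, and

$$
M\le\frac{64q^2}{d^2}+F_0+k\eta_1+\frac12\Big(M+\frac{4q^2}{d^2}\Big).
$$

This is $M\le F_1$.

By the maximum principle, $|\mathbf F_i|\le F_1+64q^2/d^2$ inside each ball $B(x_i,d/8)$. Spread each charge uniformly over its ball. The resulting field is everywhere at most $F_1+128q^2/d^2$. Gauss's law on a sphere of radius $r+d/8$ gives the count. ∎

## Methods: Upper Bound

We now measure lengths in units of $1/k$ and assume $P\ge P_0$. Constants $C$ depend only on $\epsilon$ and the fixed parameters. We use the following published result.

**Restriction theorem** (Ref. [12], Theorem 1.4 and Remark 1.10 of the arXiv version). *Let $\omega\ge0$ be measurable on $\mathbb R^3$, with $\int_{B(x,r)}\omega\le r^2$ for all $x$ and all $r\ge1$. For $g\in L^2(S^2)$ let $G(x)=\int_{S^2}g(s)e^{is\cdot x}ds$. For every $\epsilon>0$ and every ball $B_R$ of radius $R>1$,*

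$$
\Big(\int_{B_R}|G|^3\omega\Big)^{1/3}\le C_\epsilon R^\epsilon\|g\|_2 .
$$

**Lemma 4.** *Let $Y$ be a finite set with at most $\gamma r^2$ points in every ball of radius $r\ge1$, and suppose $\eta\ge\eta_0>0$ on $Y$. Then $\#Y\le C(P/P_0)^{3/2+\epsilon}$, where $C$ also depends on $\gamma$ and $\eta_0$.*

*Proof.* Put $J=\#Y$, and let $\mathcal S$ map $g$ to $(G(y))_{y\in Y}$. The mean of $G$ over $B(y,1)$ is $3(\sin1-\cos1)G(y)$. Hence $|G(y)|^3\le C\int_{B(y,1)}|G|^3$.

The weight $\omega=(17\gamma)^{-1}\sum_y\mathbf 1_{B(y,1)}$ satisfies the hypothesis of the restriction theorem. For a cube $Q$ of side $J$, that theorem with $R=2J$ and Hölder's inequality give

$$
\sum_{y\in Y\cap Q}|G(y)|^2\le J^{1/3}\Big(\sum_{y\in Y\cap Q}|G(y)|^3\Big)^{2/3}\le CJ^{1/3+2\epsilon}\|g\|_2^2. \tag{10}
$$

To pass from one cube to all of space we separate distant cubes, in the spirit of Ref. [18]. Tile space with cubes of side $J$, and sort them into eight classes by the parities of their indices. Distinct cubes in one class are at least $J$ apart.

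The matrix $\mathcal S\mathcal S^*$ has entries $4\pi\sin|y-y'|/|y-y'|$. Within one class, its diagonal blocks are bounded by (10), and its remaining entries have absolute row sums at most $4\pi$. Summing over the classes gives $\|\mathcal S\|^2\le CJ^{1/3+2\epsilon}$.

Apply this to the components of $\mathbf E$ and $\nabla\mathbf E$. Their amplitudes in (1) have total squared norm $2\int|\mathbf A|^2ds$, so

$$
\eta_0J\le\sum_{y\in Y}\eta(y)\le\frac{U}{4\pi^2}\frac{P}{P_0}\,\|\mathcal S\|^2\le CJ^{1/3+2\epsilon}\frac{P}{P_0}.
$$

Solving for $J$ and renaming $\epsilon$ proves the lemma. ∎

*Proof of the upper bound for red detuning.* Fix an ion $j$ and $\delta>0$. Consider the component of $\{x\in D:V_j(x)<V_j(x_j)+\delta\}$ that contains $x_j$. If it lay within $K$, the harmonic function $V_j$ would be smaller at $x_j$ than on the whole boundary of the component. The minimum principle forbids this.

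Ion $j$ can therefore be moved out of $K$ within this component, with the other ions fixed. Since $u\le0$, the energy rises by less than $\delta+|u(x_j)|$. Letting $\delta\to0$, the depth condition forces $\eta_j\ge|u(x_j)|\ge U$. By Lemma 3, Lemma 4 applies to the set of all ions. ∎

## Methods: Blue Detuning

For $\alpha<0$ the ions may sit in darkness, far from the light that confines them. Call ion $j$ *dim* if $\eta_j<\eta_0$, where $\eta_0\le\eta_1$ is chosen below. Lemmas 3 and 4 bound the number of the other ions by $C(P/P_0)^{3/2+\epsilon}$. We count the dim ions by their electric flux.

*Choice of constants.* Restoring $k$ for this step, set

$$
b=\frac{4q^2}{U},\qquad R_*=\Big(\frac{q^2}{k^2\sqrt{\eta_0\eta_1}}\Big)^{1/3}\ge d .
$$

For a dim ion, Lemma 2 and the required distance from $\partial D$ make $V_j$ harmonic in $B(x_j,R_*)$. By Lemma 3, $|\nabla V_j|\le F_0+F_1+4q^2/d^2$ on the sphere of radius $R_*/2$. Force balance gives $|\nabla V_j(x_j)|\le k\eta_0$.

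If $R_*\ge4b$, the interior estimate for harmonic functions gives $|\nabla V_j|\le k\eta_0+Cb/R_*$ on $B(x_j,b)$, with $C$ independent of $\eta_0$. We fix $\eta_0$ so small that $R_*\ge4b$ and

$$
V_j\le V_j(x_j)+U/4\quad\text{on }B(x_j,b). \tag{11}
$$

This also fixes $R_*$, independently of $P$.

*Covering the bright region.* We use a Frostman-type argument [19]. Let $\Lambda=\{x\in K:u(x)\ge U/2\}$. Choose a largest finite set $Y\subset\Lambda$ that has at most $r^2$ points in every closed ball of radius $r\ge1$. Lemma 4 gives $\#Y\le C(P/P_0)^{3/2+\epsilon}$.

No point of $\Lambda$ can be added to $Y$. Every point of $\Lambda$ therefore lies in a ball $B$ of radius $r\ge1$ with $r^2\le2\,\#(Y\cap B)$. Vitali's covering lemma yields finitely many closed balls $B_i$, of radii $r_i\ge1$, that cover $\Lambda$ and satisfy

$$
\sum_ir_i^2\le50\,\#Y. \tag{12}
$$

By Lemma 3, these balls contain at most $C\sum_ir_i^2$ ions.

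*Following the flux.* Take a dim ion $j$ outside all the $B_i$. Follow the lines of the force $-\nabla V_{\rm tot}$, where $V_{\rm tot}=\Phi+\sum_iq^2/|x-x_i|$, starting from a tiny sphere about $x_j$. They carry the flux $4\pi q^2$, and $V_{\rm tot}$ decreases along them.

Suppose one of these lines leaves $K$ before meeting any $B_i$, and move ion $j$ along it. Inside $B(x_j,b)$ we have (11). After the first exit from this ball, at a point $y$,

$$
V_j\le V_{\rm tot}\le V_{\rm tot}(y)=V_j(y)+q^2/b\le V_j(x_j)+U/2 .
$$

Moreover, $0\le u<U/2$ along the path until just after it leaves $K$. The ion would escape at a cost below $U$, contrary to the depth condition.

Lines that stay in $K$ forever carry no flux, because the flow preserves volume and $K$ has finite volume. The entire flux of ion $j$ therefore reaches the spheres $\partial B_i$ within $K$.

It remains to bound the absolute flux through $\partial B_i\cap K$. By Lemma 3 and its proof, the field there is at most $F_0+F_1+64q^2/d^2$, apart from the field of an ion closer than $d/8$. There are at most $Cr_i^2$ ions that close to the sphere, and each contributes an absolute flux of at most $4\pi q^2$. The total is at most $Cr_i^2$.

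The number of remaining dim ions is thus at most $C\sum_ir_i^2$. Together with (12), this completes the proof of Theorem 1. ∎
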